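# A short proof of the classification of Morse–Smale diffeomorphisms of 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti, Grines and Pochinka proved that the scheme of an orientation-preserving Morse–Smale diffeomorphism of a closed orientable 3-manifold determines it up to topological conjugacy. We give a short proof. An equivalence of schemes is corrected by an explicit formula, which inserts a cone between consecutive unstable leaves. No low-dimensional topology is used, and the proof works in every dimension $n\ge3$, without orientation hypotheses.

## 1. Introduction

Let $f$ be a Morse–Smale diffeomorphism of a closed connected smooth $n$-manifold $M$, with $n\ge3$. This means that its nonwandering set is finite and hyperbolic, and that its stable and unstable manifolds meet transversally. Let $\Omega_i$ be the set of periodic points of *index* $i$, that is, with $\dim W^u=i$. Put
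$$V=M\setminus\big(W^u(\Omega_0\cup\Omega_1)\cup W^s(\Omega_{n-1}\cup\Omega_n)\big),$$
$$\Gamma^s=V\cap W^s(\Omega_1),\qquad \Gamma^u=V\cap W^u(\Omega_{n-1}).$$
Primes denote the same objects for a second diffeomorphism $f':M'\to M'$. A map $\varphi$ is *equivariant* if $\varphi f=f'\varphi$.

Let $n=3$. As in [BGP], the projection $V\to\hat V=V/f$ is a connected infinite cyclic covering with deck generator $f$, and it defines an epimorphism $\eta:\pi_1(\hat V)\to\mathbb Z$. The *scheme* of $f$ is $(\hat V,\eta,\Gamma^s/f,\Gamma^u/f)$. Two schemes are *equivalent* if some homeomorphism $\hat\varphi:\hat V\to\hat V'$ satisfies $\eta=\eta'\hat\varphi_*$ and maps $\Gamma^s/f$ and $\Gamma^u/f$ onto their primed counterparts.

**Theorem A** (Bonatti–Grines–Pochinka [BGP]). *Two orientation-preserving Morse–Smale diffeomorphisms of closed orientable 3-manifolds are topologically conjugate if and only if their schemes are equivalent.*

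We deduce it from the following statement.

**Theorem B.** *Let $f,f'$ be Morse–Smale diffeomorphisms of closed $n$-manifolds, $n\ge3$. They are topologically conjugate if and only if there is an equivariant homeomorphism $(V,\Gamma^s,\Gamma^u)\to(V',\Gamma'^s,\Gamma'^u)$.*

### Previous work

Theorem A was first proved in special cases, including those without heteroclinic points [BGMP] and without heteroclinic curves [BGLP]. The only proof of the general case that I know is that of [BGP], which also uses several lemmas of [BGLP]. It builds mutually compatible foliations around all saddles, and a hierarchy of tubes around the one-dimensional separatrices. It then corrects the homeomorphism inside the tubes, using isotopies of curves and extensions over solid tori that respect a lamination.

For $n\ge4$, the scheme is known to be a complete invariant for orientation-preserving Morse–Smale diffeomorphisms of $S^n$ without heteroclinic intersections; see [GGPM]. Medvedev and Zhuzhoma [MZ] give a criterion in all dimensions. It assumes a conjugacy already defined near the closure of the unstable (or stable) manifolds of all saddles, so it does not address the extension problem in Theorem A.

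### What is new

The main contribution is the proof. It needs one chart at a time, with no compatibility between different charts, no hierarchy of tubes, and no surface or 3-manifold topology. To my knowledge, Theorem B in this generality is also new.

Here is the idea for $n=3$. Near a saddle of index 2, the two-dimensional unstable manifolds are horizontal planes, and the stable manifolds are unions of vertical segments. The given conjugacy $\varphi$ is undefined on the vertical axis. In a slab $a<z<b$ between consecutive planes, it may oscillate as one approaches the axis.

Place in the slab a solid cone with base on $z=a$ and apex at $(0,b)$. Squeeze $\varphi$ into the complement of the cone, and on the cone use the product of $\varphi|_{z=a}$ with the identity. The complement becomes thin near the axis, so the oscillation disappears. The squeezing is vertical and fixes the planes, so both laminations are preserved automatically.

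### Credits

Treating the saddles in Smale's order, and matching heteroclinic points as in Steps 1 and 2 of Section 4, follow [BGLP, BGP]. For a separatrix without heteroclinic points, our construction reduces to the classical insertion of a collar, which is also used there. Lemma 2 is a weak form of the tubular families of Palis and Smale [P, PS]. We prove it directly, borrowing the idea of Robbin's compatible invariant subbundles [R]. No lemma of [BGP] or [BGLP] is assumed.

## 2. Standard facts

Let $O(p)$ be the orbit of a periodic point $p$. Write $q\preceq p$ if $W^u(O(p))$ meets $W^s(O(q))$, and $q\prec p$ if in addition $O(q)\ne O(p)$. We use four classical facts.

**(F1)** [Sm, §I.2], [P]. The stable manifolds partition $M$. Each is an embedded copy of a Euclidean space, as smooth as $f$. The same holds for the unstable manifolds. The relation $\preceq$ partially orders the periodic orbits, and $W^u(O)\cap W^s(O)=O$ for each periodic orbit $O$.

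By transversality, $q\preceq p$ implies that the index of $q$ is at most that of $p$. If the indices are equal, $W^u(p)\cap W^s(q)$ is countable.

**(F2)** Filtrations [Sh, Ch. 2]. Let $O_1,\dots,O_l$ be any numbering of the periodic orbits such that $O_i\preceq O_j$ implies $i\le j$. Then there are compact sets $\emptyset=M_0\subset\dots\subset M_l=M$ with
$$f(M_i)\subset\operatorname{int}M_i,\qquad \bigcap_{j\in\mathbb Z}f^j(M_i\setminus M_{i-1})=O_i.$$

**(F3)** Structural stability [P, PS]. Every diffeomorphism sufficiently $C^1$-close to $f$ is Morse–Smale and topologically conjugate to $f$.

**(F4)** [PM, Ch. 2]. A linear expansion of $\mathbb R^m$ is topologically conjugate to $2J$, where $J$ is the identity or a reflection.

Fact (F3) is used only for the following normalization. Both conditions in Theorem B are unchanged if $f$ or $f'$ is replaced by a conjugate. Approximate $f$ by a $C^\infty$ diffeomorphism. Then, using bump functions, replace it by its linear part in charts very near the periodic points. These changes are $C^1$-small.

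So we may assume that $f$ is $C^\infty$, and that each periodic point $p$, of period $k$, has a smooth *linear chart* $(u,v)$ in which $f^k$ is
$$g(u,v)=(Au,Bv),\qquad \|A^{-1}\|<1,\quad \|B\|<1.$$
We assume the same of $f'$.

## 3. A chart at one saddle

Call a continuous vector field $X$ on an open subset of $M$ *contracted* if

- its restriction to each stable manifold is smooth, and
- $\|Df^jX\|\to0$ as $j\to+\infty$, uniformly on compact sets.

This is a local property. It is preserved by sums, by push-forward under $f^{\pm1}$, and by multiplication by continuous functions that are smooth on each stable manifold.

The forward images of a compact integral arc of $X$ have lengths tending to $0$. Hence *every integral curve lies in one stable manifold*. Integral curves exist by Peano's theorem, so $X$ is tangent to the stable manifolds. Since $X$ is smooth on each of them, integral curves are unique. For continuous fields, uniqueness implies continuous dependence on initial points and parameters [H, Ch. V].

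**Lemma 1.** *Near any periodic point $p$, in its linear chart, there is a continuous field $\Lambda$ of linear maps from the $v$-space to the $u$-space such that:*

1. *$\Lambda=0$ on $\{u=0\}$, and $\Lambda(gy)B=A\Lambda(y)$;*
2. *the field $X_w=(\Lambda w,w)$ is contracted for every constant vector $w$.*

*Proof.* The statement is trivial for sinks and sources. Let $p$ be a saddle, and assume the lemma for all $q\prec p$. Then every vector tangent to such a $W^s(q)$ extends locally to a contracted field: iterate it into the chart at $q$, and pull back the appropriate $X_w$.

Rescale so that $f^k=g$ on a neighbourhood of the closure of the box $D=\{|u|<1,\ |v|<1\}$. Choose a compact set $F\subset\{0<|u|<1,\ v=0\}$ meeting every nonzero orbit of $A$.

Each $y\in F$ lies in some $W^s(q)$ with $q\prec p$. By transversality, $T_yW^s(q)$ projects onto the $v$-space. So near $y$ there are contracted fields whose $v$-components form a basis. Inverting the matrix of these components gives a field of linear maps satisfying (2) near $y$. A partition of unity then gives such a field $\Lambda_0$ on an open neighbourhood of $F$ in $D\setminus\{u=0\}$.

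Choose a smooth function $\chi\ge0$, positive on $F$ and compactly supported in that neighbourhood. Put $\Lambda=0$ on $\{u=0\}$. For $y=(u,v)$ near $0$ with $u\neq0$, put
$$\Lambda(y)=\frac{\sum_{j\in\mathbb Z}\chi(g^jy)\,A^{-j}\Lambda_0(g^jy)B^j}{\sum_{j\in\mathbb Z}\chi(g^jy)}.$$
The sums are locally finite and the denominator is positive. Only positive $j$ contribute, and the least of them tends to $\infty$ as $u\to0$. Thus $\Lambda$ is continuous. Shifting $j$ proves (1).

If $j$ contributes, then $y,gy,\dots,g^jy$ lie in $D$, where $g=f^k$. So off $\{u=0\}$, the field $X_w$ is a smoothly weighted average of the fields
$$T_j=(f^{kj})^*(\Lambda_0B^jw,\ B^jw).$$
In particular, $X_w$ is smooth on each stable manifold.

For $0\le i\le j$, linearity gives $\|Df^{ki}T_j\|\le\mathrm{const}\cdot\|B\|^i$. For $i\ge j$, property (2) of $\Lambda_0$ on the compact support of $\chi$ gives $\|Df^{ki}T_j\|\le\|B\|^je_{i-j}$, for a sequence $e_m\to0$ independent of $j$ and $y$. These bounds tend to $0$ as $i\to\infty$, uniformly in $j$ and $y$. On $\{u=0\}$ we have $Df^{ki}X_w=(0,B^iw)$. This proves (2). ∎

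A *gap* of a closed set $C\subset\mathbb R$ is a component of $\mathbb R\setminus C$.

**Lemma 2.** *Let $p\in\Omega_{n-1}$ have period $k$. There are an open $f^k$-invariant neighbourhood $N$ of $p$, with $N,\dots,f^{k-1}(N)$ disjoint, and a topological chart $(x,z):N\to\mathbb R^{n-1}\times\mathbb R$ centred at $p$, whose image contains $\{|x||z|\le1\}$, with the following properties.*

**(a)** *$f^k(x,z)=(2Jx,\pm z/2)$ with $J$ orthogonal. Thus $W^u(p)=\{z=0\}$ and $W^s(p)=\{x=0\}$.*

**(b)** *Each vertical $\{x=\mathrm{const}\}$ lies in one stable manifold. Its diameter in $M$ tends to $0$ as $|x|\to\infty$.*

**(c)** *There is a closed countable set $C\subset\mathbb R$ such that each level $\{z=c\}$ with $c\in C$ lies in one unstable manifold of dimension $n-1$. The rest of $N$ lies in $W^u(\Omega_n)$.*

**(d)** *If points $y_j\in N$ converge to $y\in M$ and $|z(y_j)|\to\infty$, then $y\in W^s(q)$ for some $q\succeq p$.*

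*Proof.* We first work near $p$, in the linear chart, where $B$ is now a scalar. Lemma 1 gives a contracted field $X=(\Lambda,1)$. Applied to $f^{-1}$, it gives fields $Y_w=(w,\Lambda^*w)$, for $w\in\mathbb R^{n-1}$, whose integral curves lie in unstable manifolds. We stay so close to $p$ that $\|\Lambda\|,\|\Lambda^*\|\le\frac12$.

*The coordinate $x$.* The integral curve of $X$ through $y$ meets $\{v=0\}$ at one point $(x(y),0)$. The function $x$ is continuous. The identity $Dg\,X=B\cdot(X\circ g)$ gives $x\circ g=Ax$.

*The coordinate $z$.* Identify $W^s(p)$ with $\mathbb R$ by extending $v$ equivariantly, and put $C=W^s(p)\cap W^u(\Omega_{n-1})$. By transversality, $C$ is countable and its complement is the open subset $W^s(p)\cap W^u(\Omega_n)$. Also $0\in C=BC$. So each gap either is a half-line ending at $0$, or has nonzero endpoints with ratio between $B^2$ and $B^{-2}$.

Follow $Y_u$ for time $1$ from $(0,c)$, and call the endpoint $(u,\gamma_c(u))$. The map $(u,c)\mapsto(u,\gamma_c(u))$ is a homeomorphism between neighbourhoods of $0$; its inverse is obtained by flowing backwards. It is increasing in $c$, and the graph of $\gamma_c$ lies in the unstable manifold through $(0,c)$.

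For $c\in C$, that manifold is an embedded hypersurface tangent to all the $Y_w$. Hence $D\gamma_c=\Lambda^*$, and $\gamma_c$ is $\frac12$-Lipschitz. Since $C$ is countable, a connected subset of $W^u(\Omega_{n-1})$ near $p$ lies in a single graph. Therefore $\gamma_0=0$ and
$$\gamma_{Bc}(Au)=B\gamma_c(u)\qquad(c\in C).$$

Now redefine $\gamma_c$ for $c\notin C$. On a bounded gap $(a,b)$ near $0$, put $\gamma_{(1-t)a+tb}=(1-t)\gamma_a+t\gamma_b$. On an unbounded gap, put $\gamma_c\equiv c$. The graphs still partition a neighbourhood of $0$ and are ordered by $c$. Now all of them are $\frac12$-Lipschitz and satisfy the displayed identity.

Let $z(y)$ be the label of the graph through $y$. The sets $\{z<c\}$ and $\{z>c\}$ are open, so $z$ is continuous. Also $z\circ g=Bz$.

If two points have the same $x$ and the same $z$, then $|\Delta u|\le\frac12|\Delta v|$ and $|\Delta v|\le\frac12|\Delta u|$, so they coincide. By invariance of domain, $(x,z)$ is a chart near $p$. Applying (F4) to $A$ and to $B^{-1}$ puts $f^k$ in the form (a).

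*Extending the chart.* In (F2), choose the numbering so that $O_i=O(p)$ and the later orbits are exactly those $\succ p$. The compact sets
$$E_m=f^m(M_i)\setminus f^{-m}(\operatorname{int}M_{i-1}),\qquad m\ge0,$$
are neighbourhoods of $O(p)$ decreasing to $O(p)$. An orbit that leaves $E_m$ never returns to it.

Take $m$ large, and then a box $Q=\{|x|<\rho,\ |z|<\rho\}\subset E_m$. An orbit segment from $Q$ to $Q$ stays in $E_m$. So its length is a multiple of $k$, and it follows the linear map in (a). Consequently the chart extends injectively, by equivariance, to $\bigcup_jf^{kj}(Q)$. The images of this set under $f^0,\dots,f^{k-1}$ are disjoint.

Let $N$ be the part where $|x||z|<\rho^2/2$. Every vertical of $N$ with $x\ne0$, and every level with $z\neq0$, is an iterate of one contained in $Q$. This gives (c) and the first part of (b). A vertical with $|x|$ large is a high forward iterate of an integral arc of $X$ in $Q$. It is therefore short, because $X$ is contracted.

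In (d), the point $y_j$ reaches $Q$ at a time tending to $+\infty$. Until then it avoids the forward invariant set $\operatorname{int}M_{i-1}$, which misses $Q$. So the whole forward orbit of $y$ avoids this open set, and $y\in W^s(O_r)$ for some $r\ge i$.

Finally, rescale $x$ so that the image of the chart contains $\{|x||z|\le1\}$. ∎

## 4. Extending across a one-dimensional stable manifold

A *stage* for $f$ is a pair of invariant sets $S^+\subset\Omega_{n-1}$ and $S^-\subset\Omega_1$ such that $S^+\cup\Omega_n$ is upward closed and $S^-\cup\Omega_0$ is downward closed for $\preceq$. These are the saddles still to be treated. Put
$$U=M\setminus\big(W^s(S^+\cup\Omega_n)\cup W^u(S^-\cup\Omega_0)\big),$$
$$L^u=U\cap W^u(S^+),\qquad L^s=U\cap W^s(S^-).$$
A *partial conjugacy* consists of stages for $f$ and $f'$ and an equivariant homeomorphism $\varphi:(U,L^s,L^u)\to(U',L'^s,L'^u)$.

**Proposition 3.** *If there is a partial conjugacy with $S^+\ne\emptyset$, then there is one with the same $S^-$ and with one orbit fewer in $S^+$.*

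### Step 1. Matching the saddles

For $q\in S^+$, the set $L_q=U\cap W^u(q)$ is a copy of $\mathbb R^{n-1}$ with a countable set removed. It is therefore path connected and dense in $W^u(q)$. By (c) at $q$, a path in $L^u$ that is in $L_q$ at some time stays in $L_q$ at nearby times. So the sets $L_q$ are the path components of $L^u$. Hence $\varphi(L_q)=L'_{q'}$ for an equivariant bijection $q\mapsto q'$ from $S^+$ to $S'^+$.

For $p,q\in S^+$, we have $q\preceq p$ if and only if $L_q$ meets the closure of $\bigcup_jf^j(L_p)$. Indeed, by (a) and (c), both conditions say that $W^u(O(p))$ contains a level $\{z=c\}$ of the chart at $q$, and hence all the levels $\{z=c/4^j\}$. So the bijection preserves the order.

Choose $p$ minimal in $S^+$. Then $p'$ is minimal in $S'^+$ and has the same period $k$. Take the charts $N,N'$ of Lemma 2 at $p,p'$.

By (b), a point of $N$ with $x\ne0$ lies in $W^s(q)$ for some $q\prec p$. Minimality, (c) and upward closure therefore give
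$$N\cap U=\{x\ne0\},\qquad N\cap L^u=\{x\neq0,\ z\in C\},\qquad L_p=\{x\ne0,\ z=0\}.$$
The same holds with primes.

### Step 2. Matching the levels

Put $N_\varepsilon=\{x\neq0,\ |x||z|<\varepsilon\}$. Every point of $N_\varepsilon$ has an $f^k$-iterate with $1\le|x|\le2$ and $|z|<\varepsilon$. By compactness of the annulus $1\le|x|\le2$, every $f^k$-invariant neighbourhood of $L_p$ contains some $N_\varepsilon$.

Near $L_p$, the ratio $|x'\circ\varphi|/|x|$ is continuous, positive and $f^k$-invariant. Hence there are $\varepsilon,\varepsilon'\in(0,1)$ and $K\ge1$ with
$$N'_{\varepsilon'}\subset\varphi(N_\varepsilon)\subset N',\qquad K^{-1}|x|\le|x'\circ\varphi|\le K|x|\quad\text{on }N_\varepsilon.\tag{1}$$

Since $n\ge3$, each level of $N_\varepsilon$ is connected, and so is each of its two sides in $N_\varepsilon$. Since $C'$ is countable, $\varphi$ maps the level $c\in C$ of $N_\varepsilon$ into a single level $\psi(c)\in C'$. We have $\psi(0)=0$.

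In the same way, $\varphi^{-1}$ maps each level $c'\in C'$ of $N'_{\varepsilon'}$ into a single level. Applying (1) to points near the axis shows that these two maps of levels are mutually inverse. So $\psi:C\to C'$ is a bijection, and $\varphi$ maps each side of level $c$ into one side of level $\psi(c)$.

The two sides of level $0$ go to different sides, since $\varphi(N_\varepsilon)\supset N'_{\varepsilon'}$. Replacing $z'$ by $-z'$ if necessary, we may assume that $\varphi$ preserves the sign of $z$ on $N_\varepsilon$. Equivariance then shows that the signs in (a) agree for $p$ and $p'$, and that $\psi$ commutes with $z\mapsto\pm z/2$.

For $c\ne0$, one side of level $c$ contains level $0$ and the other contains level $4c$. These levels go to $0$ and $4\psi(c)$. Thus upper sides go to upper sides, and lower sides to lower sides. In particular, $\psi$ is increasing.

Extend $\psi$ affinely over the bounded gaps, and by the identity over the unbounded ones. The result is a homeomorphism of $\mathbb R$ commuting with $z\mapsto\pm z/2$. Replace $z'$ by $\psi^{-1}\circ z'$, and rescale $x'$ so that the image of the chart again contains $\{|x'||z'|\le1\}$. Properties (a)–(d) persist, and so does (1), with new constants. Now $C=C'$, and
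$$\operatorname{sign}\big(z'(\varphi y)-c\big)=\operatorname{sign}\big(z(y)-c\big)\qquad(y\in N_\varepsilon,\ c\in C).\tag{2}$$

### Step 3. The cones

Fix $\delta>0$ with $4K\delta<\min(\varepsilon,\varepsilon')$. Let $G$ be a gap of $C$, with endpoint $a$ nearer to $0$ and other endpoint $b$. Either $1<b/a\le4$, or $a=0$ and $b=\pm\infty$.

For $x\neq0$, the *column* of $G$ over $x$ is the vertical segment from its *foot* $(x,a)$ to $(x,b)$. If $G$ is unbounded, we end the column at $(x,\pm1/|x|)$ instead. The *stem* of the column is its initial segment of length
$$\ell_G(x)=\begin{cases}|b-a|\,\max\big(0,\ 1-|x||a|/\delta\big)&\text{if $G$ is bounded},\\[2pt] \delta/|x|&\text{if $G$ is unbounded}.\end{cases}$$
Lengths are measured by $z$. The nontrivial stems of a bounded gap sweep out the cone described in the introduction.

In $N'$, define the columns in the same way, but transport the lengths of the stems by $\varphi$:
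$$\ell'_G(x')=\ell_G(x)\quad\text{if }(x',a)=\varphi(x,a)\text{ with }(x,a)\in N_\varepsilon,$$
and $\ell'_G(x')=0$ otherwise.

By (1) and (2), the following hold both with and without primes.

- For bounded $G$, the function $\ell_G$ vanishes unless $|x||a|<K\delta$. For unbounded $G$, we have $\ell_G(x)\le K\delta/|x|$.
- By the choice of $\delta$, it follows that $\ell_G$ is continuous, each stem is shorter than its column, and each column with a nontrivial stem lies in $\{|x||z|\le1\}$.
- For unbounded $G$, we have $\ell_G(x)\to\infty$ as $x\to0$. For bounded $G$ and $|x||a|<\min(\varepsilon,\varepsilon')$,
$$|b-a|-\ell_G(x)\le (K/\delta)\,|x|\,|a|\,|b-a|.\tag{3}$$

Define $P$ on $N\cap U$ as follows. It collapses each nontrivial stem to its foot, and stretches the rest of that column affinely onto the whole column. It fixes all other points. This map commutes with $f^k$. Extend it equivariantly to the sets $f^i(N\cap U)$, and by the identity to the rest of $U$. Define $P':U'\to U'$ likewise.

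**Claim.** *$P$ is a continuous surjection. It is proper: if $P(y_j)$ converges in $U$, then so does a subsequence of $y_j$. The same holds for $P'$.*

Surjectivity is clear. In $N\cap U$, the map $P$ is continuous on each slab $\{z\in\overline G\}$ and fixes the levels in $C$. It moves points of a slab by at most the width of the gap. A bounded interval meets only finitely many gaps wider than any given positive number. So $P$ is continuous on $N\cap U$. It is proper there because it preserves $x$ and is the identity outside $\{|x||z|\le1\}$.

Now let $y\in U$ lie outside all the $f^i(N)$. Suppose that points $(x_j,z_j)\in N$ with $|x_j||z_j|\le1$ converge to $y$ in $M$. Their coordinates must leave every bounded set. By (d), the $z_j$ are bounded, so $|x_j|\to\infty$. By (b), the whole verticals through these points converge to $y$. The same applies in each $f^i(N)$. Thus $y_j\to y$ if and only if $P(y_j)\to y$. This proves the claim.

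### Step 4. The corrected conjugacy

Each fibre of $P$ is either a point or a segment, namely the union of the stems with a given foot. By construction, $P^{-1}(y)$ is a segment exactly when $P'^{-1}(\varphi y)$ is. In that case the two segments occupy the same interval of heights. Here *height* means the coordinate $z$ or $z'$, carried over to $f^i(N)$ and $f'^i(N')$ for $0\le i<k$.

Let $h:U\to U'$ be the unique bijection that satisfies
$$\boxed{\,P'\circ h=\varphi\circ P\,}$$
and preserves height on these segments.

The map $h$ is equivariant and equals $\varphi$ on $L^u$. By (b), we have $P^{-1}(L^s)=L^s$ and $P'^{-1}(L'^s)=L'^s$. Hence $h(L^s)=L'^s$.

We check that $h$ is continuous. Let $y_j\to y$ in $U$. Then $P'h(y_j)\to P'h(y)$. Since $P'$ is proper, it suffices to show that every subsequential limit $w\in U'$ of $h(y_j)$ equals $h(y)$. Such a $w$ lies in the same fibre of $P'$ as $h(y)$. If that fibre is a point, we are done.

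Otherwise we may assume, by equivariance, that $P(y)$ lies in $N_\varepsilon$ on a level $c\in C$. Pass to a subsequence for which the points $P(y_j)$ are all on, all above, or all below that level. By (2), the same is true of the points $P'h(y_j)$.

- If they are on the level, then $h$ preserves the heights of $y_j$ and of $y$. So $w=h(y)$.
- If they are above it, then $y$ and $w$ are the upper ends of their fibres, because stem lengths are continuous. So $w=h(y)$.
- If they are below it, the same argument applies to the lower ends.

The argument for $h^{-1}$ is identical. Thus $h$ is a homeomorphism.

### Step 5. Extension to the axis

Let $y_j=(x_j,z_j)\in N\cap U$ tend to $(0,z_*)$. The map $P$ preserves $x$ and does not increase $|z|$, so $P(y_j)\in N_\varepsilon$ for large $j$. By (1), the point $h(y_j)=(x'_j,z'_j)$ lies in $N'$, and $x'_j\to0$. We claim that $z'_j-z_j\to0$.

If $P(y_j)$ lies on a level in $C$, then $z'_j=z_j$. For large $j$, this covers the case where $z_j$ is in an unbounded gap, since there $\ell_G(x_j)\to\infty$.

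In the remaining case, $z_j$ lies in a bounded gap with endpoints $a_j,b_j$, and $y_j$ lies beyond the stem of its column. By (2), $z'_j$ lies in the same gap, and $h(y_j)$ also lies beyond the stem of its column. The numbers $|a_j|,|b_j|\le4|z_j|$ are bounded. So (3) gives
$$|z_j-b_j|\le\mathrm{const}\cdot|x_j|\to0,\qquad |z'_j-b_j|\le\mathrm{const}\cdot|x'_j|\to0.$$
This proves the claim. Hence $h(y_j)\to(0,z_*)$. The same argument applies to $h^{-1}$.

Put $h(0,z)=(0,z)$, and extend equivariantly over $W^s(O(p))$. By (d), no point of $U$ is a limit of points of $W^s(O(p))$, and likewise with primes. We have therefore obtained an equivariant homeomorphism
$$h:U\cup W^s(O(p))\to U'\cup W^s(O(p')).$$
It maps $L^s$ onto $L'^s$ and each $L_q$ onto $L'_{q'}$. On the axis it maps $C\setminus\{0\}$ onto $C'\setminus\{0\}$.

By minimality, $(S^+\setminus O(p),S^-)$ and $(S'^+\setminus O(p'),S'^-)$ are stages, and $h$ is a partial conjugacy for them. This proves Proposition 3. ∎

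## 5. Proofs of the theorems

A conjugacy preserves invariant manifolds and their dimensions. This gives the "only if" part of both theorems.

**Proof of Theorem B.** The given homeomorphism is a partial conjugacy with $S^+=\Omega_{n-1}$ and $S^-=\Omega_1$. Apply Proposition 3 until $S^+=\emptyset$. Replacing $f,f'$ by their inverses exchanges the roles of $S^+$ and $S^-$, so we can continue until $S^-=\emptyset$ as well. Then $L'^u$ and $L'^s$ are empty, and hence so are $S'^+$ and $S'^-$.

We now have an equivariant homeomorphism
$$M\setminus(\Omega_0\cup\Omega_n)\to M'\setminus(\Omega'_0\cup\Omega'_n).$$
A closed manifold of dimension at least $2$ is the end compactification of the complement of any finite subset. So this map extends to a homeomorphism $M\to M'$, which is equivariant by continuity. ∎

**Proof of Theorem A.** Let $\hat\varphi$ be an equivalence of schemes. Since $\hat\varphi_*(\ker\eta)=\ker\eta'$, it lifts to a homeomorphism $\varphi:(V,\Gamma^s,\Gamma^u)\to(V',\Gamma'^s,\Gamma'^u)$.

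A path from $y$ to $f(y)$ projects to a loop on which $\eta=1$. The image of that loop has $\eta'=1$, so the image path ends at $f'(\varphi(y))$. Thus $\varphi$ is equivariant, and Theorem B applies. ∎
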